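\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\Span}{span}

\title[Unimodality without projectivity]{Unimodality of mixed $h$-polynomials without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fan subdivisions, local $h$-polynomial, mixed $h$-polynomial, weak Lefschetz property}

\begin{document}

\begin{abstract}
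Tsang realized the mixed $h$-polynomial of a fan subdivision as a Hodge--Deligne polynomial, and showed that its homogeneous components are unimodal when the subdivision is projective. We remove the projectivity hypothesis in total degree at most $4$ for arbitrary subdivisions, at most $5$ when the refining fan is simplicial, and at most $9$ when both fans are simplicial. For simplicial refinements, we show that in every degree it suffices for certain links to be projective. In particular, the local $h$-vector of a vertex-induced triangulation of a simplex with at most nine vertices is unimodal. Previously, this was known for at most five vertices.
\end{abstract}

\maketitle

\section{Introduction}

A subdivision $\pi\colon\Sigma\to\Delta$ of quasi-convex fans has a \emph{local $h$-polynomial} $\ell^h_\sigma(t)$ at each cone $\sigma\in\Delta$. It depends only on the fan $\Sigma_\sigma$ of cones of $\Sigma$ contained in $\sigma$. Katz and Stapledon \cite{KS16} assembled these polynomials into the \emph{mixed $h$-polynomial}
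\begin{equation}\label{eq:mixed}
h_\Delta(\Sigma;u,v)=\sum_{\sigma\in\Delta}v^{\dim\sigma}\,\ell^h_\sigma(uv^{-1})\cdot h(\lk_\Delta\sigma;uv)=\sum_{i,j}h_{i,j}u^iv^j .
\end{equation}
We call $(h_{i,k-i})_{0\le i\le k}$ its \emph{$k$-th row}.

Tsang \cite[Section~6]{Tsa22} proved that \eqref{eq:mixed} is the Hodge--Deligne polynomial of two filtrations on combinatorial intersection cohomology. Its rows are symmetric and nonnegative for every $\pi$. Using the relative hard Lefschetz theorem of Karu \cite{Kar19}, he showed that they are unimodal if $\pi$ is projective. One therefore asks: \textit{are the rows unimodal for every fan subdivision?}

This is equivalent to the unimodality of all local $h$-polynomials of fan subdivisions, which is an old problem even for triangulations of a simplex with $d$ vertices:
\begin{itemize}
\item Stanley \cite{Sta92} proved unimodality for regular triangulations and conjectured it for quasi-geometric ones.
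\item Athanasiadis \cite[Example~3.4, Question~3.5]{Ath12} disproved the conjecture in that generality. He asked whether it holds for \emph{vertex-induced} triangulations, a class containing all geometric ones.
\item Larson and Stapledon \cite[Theorem~1.3]{LS25} proved $\ell_1\le\ell_2$ for vertex-induced triangulations, which settles $d\le5$. To our knowledge this is the best previous result on the question.
\end{itemize}

To state our results, let $\Sigma$ be simplicial. We call $\pi$ \emph{locally projective} if the link of $\tau$ in $\Sigma_\sigma$ admits a strictly convex conewise linear function whenever $\sigma\in\Delta$, $\tau\in\Sigma_\sigma$, $\dim\tau\ge2$ and $\dim\sigma-\dim\tau$ is even. A projective subdivision is locally projective. The condition holds automatically at the cones $\sigma$ of dimension at most $5$.

\begin{thm}\label{t:main}
Let $\pi\colon\Sigma\to\Delta$ be a fan subdivision between quasi-convex fans. The $k$-th row of $h_\Delta(\Sigma;u,v)$ is unimodal in each of the following cases:
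\begin{enumerate}
\item $k\le4$;
\item $k\le5$ and $\Sigma$ is simplicial;
\item $k\le9$ and both $\Sigma$ and $\Delta$ are simplicial;
\item $k$ is arbitrary, $\Sigma$ is simplicial and $\pi$ is locally projective.
\end{enumerate}
\end{thm}

The analogues of (2) and (4) hold for the refined limit mixed $h^*$-polynomial; see Corollary~\ref{c:hstar}. Case (3) comes from the following result.

\begin{thm}\label{t:simplex}
The local $h$-vector of a vertex-induced triangulation of a simplex with $d$ vertices satisfies
\[
\ell_0\le\ell_1\le\dots\le\ell_m,\qquad m=\min(4,\lfloor d/2\rfloor).
\]
In particular, it is unimodal if $d\le9$.
\end{thm}

By a construction of Chan \cite{Cha94}, it follows that for $1\le d\le9$ the local $h$-vectors of geometric, or of vertex-induced, triangulations are exactly the symmetric unimodal integer vectors with $\ell_0=0$. We deduce Theorem~\ref{t:simplex} from a weak Lefschetz theorem in characteristic $2$ in degrees at most $3$. That range is sharp, by an example in \cite{LS25}. We do not settle the question above, or that of Athanasiadis, in general.

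The proofs build on several known ideas. Passing from the Hodge--Riemann relations on links to a global Lefschetz statement is standard when there is a global ample class \cite{McM93}, \cite[Proposition~7.15]{AHK18}. We replace that class by a generic one, which can be made ample on one link at a time. Differentiating the kernel of a generic operator is a classical device, closely related to the perturbation lemma of \cite{Adi18}. In characteristic $2$ we use the differential operators of Papadakis--Petrotou \cite{PP20} and Karu--Xiao \cite{KX23}, as adapted to local face modules and combined with Hall's theorem in \cite{LS25}. Those operators do not detect every monomial. The new step is to control the undetected monomials by passing to the faces of the simplex.

\subsection{Organization of the paper}
\begin{itemize}
\item In Section~\ref{sec:prelim}, we recall the local module of a convex fan.
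\item In Section~\ref{sec:links}, we treat locally projective subdivisions.
\item In Section~\ref{sec:four}, we treat arbitrary subdivisions of a four-dimensional cone.
\item In Section~\ref{sec:simplex}, we prove Theorem~\ref{t:simplex}.
\item In Section~\ref{sec:mixed}, we deduce Theorem~\ref{t:main} and its Ehrhart analogue.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and state the results of \cite{BBFK02,Kar19} that we need.

\subsection{Convex fans}
A fan $\Phi$ in $\R^n$ is \emph{convex} if its support is convex and $n$-dimensional. The support may contain lines. A cone of $\Phi$ is \emph{interior} if it does not lie in the boundary of the support. We call $\Phi$ \emph{projective} if it admits a strictly convex conewise linear function. Links in a convex fan are convex, and links in a projective fan are projective. A convex fan in $\R^2$ is always projective: take the conewise linear function with value $1$ on the unit vector of each ray.

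Let $\Phi$ be convex and simplicial, and choose a generator $v$ of each ray. Let $x_v$ be the conewise linear function equal to $1$ at $v$ and $0$ at the other generators, and put $x_\alpha=\prod_{v\in\alpha}x_v$. Let $R(\Phi)$ be the ring of conewise polynomial functions and $I(\Phi)$ the ideal of those vanishing on the boundary. Let $\mm$ be the ideal generated by the global linear functions.

\begin{defn}
The \emph{local module} $L(\Phi)$ is the image of $I(\Phi)$ in $R(\Phi)/\mm$. We write $\ell(\Phi;t)=\sum_i\ell_i(\Phi)t^i$ for its Hilbert series.
\end{defn}

The space $L^i(\Phi)$ is spanned by the $x_\alpha$ with $\alpha$ an interior cone of dimension $i$. For $f\in I(\Phi)$ of degree $n$, the sum over maximal cones
\begin{equation}\label{eq:brion}
\int_\Phi f=\sum_F\frac{f|_F}{|\det F|\cdot x_F|_F}
\end{equation}
is a constant \cite{Bri97}. By Poincar\'e duality \cite[Section~6]{BBFK02}, the formula $B(f,g)=\int_\Phi fg$ defines a perfect pairing $L^i(\Phi)\times L^{n-i}(\Phi)\to\R$. Multiplication by elements of $R(\Phi)$ is self-adjoint for $B$.

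\begin{thm}[{\cite[Theorem~1.3]{Kar19}}]\label{t:karu}
Let $y$ be strictly convex on $\Phi$ and let $i\le n/2$. Then $y^{n-2i}\colon L^i(\Phi)\to L^{n-i}(\Phi)$ is an isomorphism, and $(-1)^iB(u,y^{n-2i}u)>0$ for every nonzero $u\in L^i(\Phi)$ with $y^{n-2i+1}u=0$.
\end{thm}

For $\tau\in\Phi$, identify $\R^n/\Span(\tau)$ with a complement of $\Span(\tau)$. Restricting the polynomials $f|_\gamma$, for $\gamma\ge\tau$, to this complement defines a surjective ring map $f\mapsto f_\tau$ from $R(\Phi)$ to $R(\lk_\Phi\tau)$. It preserves $I$ and $\mm$, so it sends $L(\Phi)$ to $L(\lk_\Phi\tau)$. Restricting \eqref{eq:brion} to the complement gives
\begin{equation}\label{eq:proj}
\int_\Phi x_\tau f=c_\tau\int_{\lk_\Phi\tau}f_\tau
\end{equation}
whenever $x_\tau f\in I(\Phi)$ has degree $n$, where $c_\tau>0$ is a constant.

\subsection{Local \texorpdfstring{$h$}{h}-polynomials}
Let $\pi\colon\Sigma\to\Delta$ be a fan subdivision. Write $\cL_\sigma$ for the simple sheaf based at $\sigma$ and $\cL_\Sigma$ for the minimal extension sheaf. The decomposition theorem gives $\pi_*\cL_\Sigma\simeq\bigoplus_\sigma K_\sigma\otimes\cL_\sigma$, and $\ell^h_\sigma(t)$ is the Hilbert series of $K_\sigma$ \cite[Section~6]{Tsa22}. It is symmetric about $\dim(\sigma)/2$, and its constant term is zero if $\dim\sigma>0$.

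The space $K_\sigma$ is the image, modulo $\mm$, of the sections over $\Sigma_\sigma$ that vanish on the boundary. So if $\Sigma$ is simplicial, then $\ell^h_\sigma(t)=\ell(\Sigma_\sigma;t)$. Likewise, for $\tau\in\Sigma_\sigma$, the local $h$-polynomial of the induced map of links is $\ell(\lk_{\Sigma_\sigma}\tau;t)$.

\section{Locally projective subdivisions}\label{sec:links}

In this section, we prove a weak Lefschetz theorem from convexity on links alone. No compatibility is required between the convex functions on different links.

\begin{thm}\label{t:links}
Let $\Phi$ be a convex simplicial fan in $\R^n$ and let $0\le 2j<n$. Suppose that every interior cone of dimension $n-j$ has a face of dimension $n-2j$ whose link is projective. Then a generic conewise linear function induces an injection $L^j(\Phi)\to L^{j+1}(\Phi)$.
\end{thm}

\begin{proof}
Put $y=\sum_vb_vx_v$, with the $b_v$ indeterminates. If the statement fails, there is a nonzero polynomial map $b\mapsto u(b)\in L^j(\Phi)$ with $yu=0$. Differentiating with respect to $b_v$ gives $x_vu=-y\,\partial_vu$.

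Let $\alpha$ be an interior cone of dimension $n-j$, and let $\tau$ be a face as in the hypothesis. As $\dim\tau>0$, we can write $x_\tau=x_v\mu$ for a monomial $\mu$. Then
\[
B(u,x_\tau u)=B(x_vu,\mu u)=-B(\partial_vu,\mu\, yu)=0 .
\]
By \eqref{eq:proj}, the class $u_\tau\in L^j(\lk_\Phi\tau)$ satisfies $B(u_\tau,u_\tau)=0$. It also satisfies $y_\tau u_\tau=0$.

The link has dimension $2j$, and the real points $b$ for which $y_\tau$ is strictly convex form a nonempty open set. Theorem~\ref{t:karu} gives $u_\tau(b)=0$ on this set. Since $u_\tau$ is polynomial in $b$, it vanishes identically. By \eqref{eq:proj} again, $B(u,x_\alpha)=0$. The $x_\alpha$ span $L^{n-j}(\Phi)$, so $u=0$, a contradiction.
\end{proof}

\begin{cor}\label{c:links}
Let $\Phi$ be a convex simplicial fan in $\R^n$. If $n\ge3$, then $\ell_1(\Phi)\le\ell_2(\Phi)$. If every cone of dimension at least $2$ and even codimension has projective link, then $\ell(\Phi;t)$ is unimodal. This is always the case when $n\le5$.
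\end{cor}

\begin{proof}
Links of dimension $0$ or $2$ are projective, which gives the first and last statements. By symmetry, unimodality only requires $\ell_j\le\ell_{j+1}$ for $2j+2\le n$. For these $j$, Theorem~\ref{t:links} involves cones of dimension $n-2j\ge2$.
\end{proof}

\section{Subdivisions of a four-dimensional cone}\label{sec:four}

In this section, the refining fan may be non-simplicial, so it may have no useful conewise linear functions. We use the signature of $B$ in place of a Lefschetz operator. The following formula is known for complete projective fans \cite{LR02,Woo26}; see also \cite{BR23}. The reduction to the projective case follows an idea of De Concini and Procesi \cite{DCP85}.

\begin{lem}\label{l:signature}
Let $\Phi$ be a convex simplicial fan in $\R^{2k}$. The signature of $B$ on $L^k(\Phi)$ is $\ell(\Phi;-1)$.
\end{lem}

\begin{proof}
If $\Phi$ is projective, then by Theorem~\ref{t:karu} the signature is $\sum_{i\le k}(-1)^i(\ell_i-\ell_{i-1})=\ell(\Phi;-1)$. For the general case we induct on $k$, the case $k=0$ being clear.

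Let $\Phi'$ be the stellar subdivision of a two-dimensional cone $\gamma$. Scale its generators $p,q$ so that the new ray is generated by $e=p+q$. On a cone containing $\gamma$ we have $x_e=\min(x_p,x_q)$. Hence every element of $R(\Phi')$ is uniquely $f+x_eg$, with $f\in R(\Phi)$ and $g$ conewise polynomial on the star of $\gamma$. It lies in $I(\Phi')$ exactly when $f\in I(\Phi)$ and $g$ vanishes on the boundary cones containing $\gamma$. Reducing modulo $\mm$ gives
\[
L(\Phi')=L(\Phi)\oplus x_eL(\lk_\Phi\gamma).
\]
In \eqref{eq:brion}, the two halves of a maximal cone containing $\gamma$ contribute, for $x_e^s$, the factor $(x_q^{s-1}-x_p^{s-1})/(x_p-x_q)$. For $s=0,1,2$ this equals $1/(x_px_q)$, $0$ and $-1$. So the sum is orthogonal. The form on the first summand is that of $\Phi$, and by \eqref{eq:proj} the form on the second is a negative multiple of that of the link. By induction, the signature and $\ell(\,\cdot\,;-1)$ both change by $-\ell(\lk_\Phi\gamma;-1)$. Thus the lemma holds for $\Phi$ if it holds for $\Phi'$.

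It remains to reach a projective fan by such subdivisions. Let $\lambda_1,\dots,\lambda_r$ be linear forms defining the hyperplanes spanned by the codimension one cones of $\Phi$. For $i=1,\dots,r$ in turn, subdivide each two-dimensional cone on which $\lambda_i$ changes sign, at the ray where $\lambda_i=0$. Then $\eta=\sum_i|\lambda_i|$ is conewise linear on the resulting fan $\Phi''$. A composite of stellar subdivisions is projective, so there is a conewise linear function $\psi$ on $\Phi''$ that is strictly convex on the subdivision of each cone of $\Phi$. An interior wall of $\Phi''$ either lies in some $\ker\lambda_i$, and then $\eta$ is strictly convex across it, or separates two cones in one maximal cone of $\Phi$. Hence $\eta+\varepsilon\psi$ is strictly convex for small $\varepsilon>0$.
\end{proof}

\begin{thm}\label{t:four}
The local $h$-polynomial of any fan subdivision $\Sigma$ of a cone $\sigma$ of dimension at most $4$ is unimodal.
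\end{thm}

\begin{proof}
By symmetry and the vanishing of the constant term, we only need to prove $\ell_1\le\ell_2$ when $\dim\sigma=4$. Pulling the rays of $\Sigma$ in some order gives a simplicial refinement $\Sigma'$ with no new rays, such that $\Sigma'_\tau$ is projective for all $\tau\in\Sigma$.

For $\dim\tau\ge2$ the fan $\Sigma'_\tau$ has no interior ray, so $L^0(\Sigma'_\tau)=L^1(\Sigma'_\tau)=0$. By symmetry, $L(\Sigma'_\tau)=0$ for $1\le\dim\tau\le3$. For $\dim\tau=4$, it is concentrated in degree $2$, of some dimension $m_\tau$. So the direct image of $\cL_{\Sigma'}$ on $\Sigma$ is the sum of $\cL_\Sigma$ and $m_\tau$ copies of $\cL_\tau[-2]$ for each maximal $\tau$. Pushing forward to $\sigma$ gives
\[
\ell(\Sigma';t)=\ell^h_\sigma(t)+mt^2,\qquad m=\sum_\tau m_\tau .
\]

By Theorem~\ref{t:karu}, $B$ is positive definite on each $L^2(\Sigma'_\tau)$. Extension by zero embeds $I(\Sigma'_\tau)$ in $I(\Sigma')$ and preserves integrals, and functions coming from different maximal cones multiply to zero. Hence $L^2(\Sigma')$ has a positive definite subspace of dimension $m$. By Lemma~\ref{l:signature}, its positive index is
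\[
\tfrac12\big(\ell_2(\Sigma')+\ell(\Sigma';-1)\big)=\ell_2(\Sigma')-\ell_1(\Sigma')=\ell_2+m-\ell_1 .
\]
This is at least $m$, as required.
\end{proof}

\section{Triangulations of a simplex}\label{sec:simplex}

In this section, we first recall the local face module in characteristic $2$, following \cite{LS25}. We then identify the monomials detected by differential operators, which suffice in degrees at most $2$. Finally, we treat degree $3$.

\subsection{The local face module}
Let $V$ be a set of size $d$. A \emph{vertex-induced triangulation} of the simplex on $V$ is a simplicial complex $\Gamma$ together with a nonempty \emph{carrier} $c(v)\subseteq V$ for each vertex $v$, subject to the following condition. For a face or monomial $m$, let $c(m)$ be the union of the carriers of its vertices. For nonempty $S\subseteq V$, let $\Gamma_S$ be the subcomplex induced on the vertices with $c(v)\subseteq S$. Then $\Gamma_S$ must be a ball of dimension $|S|-1$ whose interior faces are those with carrier $S$.

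Each $\Gamma_S$ is itself a vertex-induced triangulation. Its \emph{facets} have $|S|$ vertices and its \emph{ridges} have $|S|-1$. The local $h$-polynomial of $\Gamma$ is $\sum_{S\subseteq V}(-1)^{d-|S|}h(\Gamma_S;t)$, where $h(\Gamma_\emptyset;t)=1$. For a simplicial subdivision of a simplicial cone, it equals $\ell^h_\sigma(t)$.

Let $\Bbbk$ be any field of characteristic $2$. Let $K=\Bbbk(a_{iv},b_v)$, with an indeterminate $b_v$ for each vertex $v$ and $a_{iv}$ for each $i\in c(v)$. In the face ring $K[\Gamma]$, put
\[
\theta_i=\sum_{v:\ i\in c(v)}a_{iv}x_v\quad(i\in V),\qquad y=\sum_vb_vx_v .
\]
Let $I=I(\Gamma)$ be the ideal spanned by the monomials with carrier $V$. The \emph{local face module} $L=L(\Gamma)$ is the image of $I$ in $K[\Gamma]/(\theta_i)_{i\in V}$. A \emph{parameter} is a $K$-linear combination of the $\theta_i$. It \emph{avoids} a face $\alpha$ if its coefficient at each vertex of $\alpha$ is zero.

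We use the following known facts.
\begin{enumerate}
\item[(F1)] The coefficients of a parameter on any one face can be prescribed arbitrarily, and $\dim L^s=\ell_s$ \cite[Section~4]{Sta92}.
\item[(F2)] The kernel of $I\to L$ is spanned by the $\theta_im$, where $m$ is a monomial with $c(m)\supseteq V\setminus\{i\}$ \cite[Corollary~1.3]{LPS23}.
\item[(F3)] The degree $s$ part of $I/(\theta)I$ is generated by the $x_\alpha$ with $\alpha$ an interior face of size $s$. The relations among them are spanned by the $\vartheta x_\beta$, where $\beta$ is an interior face of size $s-1$ and $\vartheta$ is a parameter avoiding $\beta$.
\item[(F4)] There is a symmetric perfect pairing $B\colon L^s\times L^{d-s}\to K$ for which multiplication by $K[\Gamma]$ is self-adjoint. Its values on monomials lie in $\F_2(a_{iv})$ \cite[Section~2.2]{LS25}.
\item[(F5)] Let $u\in L^j$. Let $\iota$ assign to each $i\in V$ a vertex with $i\in c(\iota(i))$. If $m$ and $n$ are monomials of degrees $d-j$ and $d-2j$ with $m^2=n\prod_ix_{\iota(i)}$, then \cite[Corollary~3.3]{LS25}, which rests on \cite{KX23}, gives
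\[
\Big(\prod_{i\in V}\frac{\partial}{\partial a_{i\,\iota(i)}}\Big)B(u,nu)=B(u,m)^2 .
\]
\end{enumerate}
Fact (F3) is the usual squarefree presentation; compare \cite{Lee96}. To see it, filter $I$ by the size of the support. The Koszul homology of the piece $x_\alpha K[x_v:v\in\alpha]$ is $x_\alpha$ times the exterior algebra on the parameters avoiding $\alpha$. In each internal degree, the spectral sequence therefore reduces to a single complex, whose zeroth homology is the stated presentation.

\subsection{Covering monomials}
The factors of a monomial are always counted with multiplicity.

\begin{defn}
A monomial $m$ \emph{covers} $U\subseteq V$ if each $i\in U$ can be assigned to a factor $x_v$ of $m$ with $i\in c(v)$, so that no factor is used more than twice. A monomial is \emph{nearly squarefree} if it is a variable times a squarefree monomial.
\end{defn}

If $m$ covers $U$ and $m'$ covers $U'$, then $mm'$ covers $U\cup U'$. We say that a vertex or factor \emph{meets} $T\subseteq V$ if its carrier does, and write $t_m(T)$ for the number of factors of $m$ meeting $T$. By Hall's theorem, $m$ fails to cover $U$ exactly when some $T\subseteq U$ has $2t_m(T)<|T|$. We call such a $T$ an \emph{obstruction} of \emph{type} $(t_m(T),|T|)$.

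\begin{lem}\label{l:types}
Let $\alpha$ be an interior face with $d-j$ vertices. If $j\le1$, then $x_\alpha$ has no obstruction. If $j=2$, every obstruction has type $(1,3)$. If $j=3$, every obstruction has type $(1,3)$, $(1,4)$ or $(2,5)$. In particular, $x_\rho$ covers $c(\rho)$ whenever $\rho$ is a facet or a ridge of some $\Gamma_S$.
\end{lem}

\begin{proof}
Let $T$ be an obstruction of type $(t,|T|)$. Since $\alpha$ is interior, $t\ge1$. The vertices of $\alpha$ that do not meet $T$ form a face of $\Gamma_{V\setminus T}$, so $d-j-t\le d-|T|$. Thus $2t+1\le|T|\le t+j$, which gives the list. For the last statement, apply the case $j\le1$ to $\Gamma_{c(\rho)}$.
\end{proof}

\begin{lem}\label{l:cover}
Let $2j<d$, and let $u\in L^j$ satisfy $yu=0$. Then $B(u,m)=0$ for every monomial $m$ of degree $d-j$ that covers $V$.
\end{lem}

\begin{proof}
Write $u=\sum\lambda_\alpha x_\alpha$. For a monomial $n$ of degree $d-2j$, we have
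\[
B(u,nu)=\sum_\alpha\lambda_\alpha^2B(x_\alpha,nx_\alpha),
\]
because the characteristic is $2$. By (F4), this is killed by every $\partial/\partial b_v$. For any monomial $\mu$ of degree $d-2j-1$,
\[
0=B(yu,\mu u)=\sum_vb_vB(u,x_v\mu u).
\]
Differentiating with respect to $b_v$ shows that $B(u,nu)=0$ for all $n$. An assignment $\iota$ witnessing that $m$ covers $V$ makes $\prod_ix_{\iota(i)}$ a divisor of $m^2$. Now apply (F5).
\end{proof}

The next lemma propagates vanishing across a face of the simplex.

\begin{lem}\label{l:facets}
Let $V=S\sqcup T$ with $S\ne\emptyset$. Let $m$ be a monomial with $c(m)\supseteq T$, and let $\varphi$ be a linear functional on $L^{\deg m+|S|}$. Suppose that $\varphi(mx_wx_\rho)=0$ whenever $\rho$ is a ridge of $\Gamma_S$ and $w$ is a vertex meeting $T$ with $c(w)\cup c(\rho)\supseteq S$. Then $\varphi(mx_F)=0$ for every facet $F$ of $\Gamma_S$.
\end{lem}

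\begin{proof}
First let $\rho$ be a boundary ridge, so that $c(\rho)=S\setminus\{s\}$ for some $s$. Let $F$ be the facet of $\Gamma_S$ containing it. Then $\theta_sx_\rho$ is a nonzero multiple of $x_F$ plus multiples of terms $x_wx_\rho$, where $w$ meets $T$ and $s\in c(w)$. By (F2), $\varphi(m\theta_sx_\rho)=0$, so $\varphi(mx_F)=0$.

Next let $\rho$ be an interior ridge, contained in the facets $F$ and $F'$. Choose a nonzero combination $\vartheta$ of the $\theta_i$ with $i\in S$ that avoids $\rho$. By (F1) for $\Gamma_S$, it avoids neither $F$ nor $F'$. The relation $\varphi(m\vartheta x_\rho)=0$ shows that $\varphi(mx_F)$ and $\varphi(mx_{F'})$ are nonzero multiples of each other. Any two facets of a ball are joined by a chain of facets sharing ridges, so the lemma follows.
\end{proof}

\begin{prop}\label{p:two}
If $d\ge4$, then $L^{d-2}$ is spanned by the nearly squarefree monomials that cover $V$. Moreover, $y\colon L^j\to L^{j+1}$ is injective for $j\le2$ and $2j<d$.
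\end{prop}

\begin{proof}
Let $\varphi$ be a functional on $L^{d-2}$ vanishing on those monomials. By (F3), it suffices to prove $\varphi(x_\alpha)=0$ for each interior face $\alpha$ of size $d-2$ that has an obstruction $T$. By Lemma~\ref{l:types}, $|T|=3$ and $\alpha=\{w_0\}\cup F$, where $c(w_0)\supseteq T$ and $F$ is a facet of $\Gamma_S$ for $S=V\setminus T$.

Apply Lemma~\ref{l:facets} with $m=x_{w_0}$. Each monomial $x_{w_0}x_wx_\rho$ in its hypothesis is nearly squarefree, and it covers $V$. Indeed, $x_\rho$ covers $c(\rho)$, and $x_w$ covers one element of $T$ together with the set $S\setminus c(\rho)$, which has at most one element. Then $x_{w_0}$ covers the other two elements of $T$. This proves the first statement.

For $j\le1$, the space $L^{d-j}$ is spanned by monomials covering $V$ by Lemma~\ref{l:types}. So the second statement follows from Lemma~\ref{l:cover} and (F4).
\end{proof}

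\subsection{Degree three}
In degree $d-3$, the monomials covering $V$ need not span. Let $d\ge7$ and let $u\in L^3$ satisfy $yu=0$. Put $\varphi=B(u,\,\cdot\,)$, a functional on $L^{d-3}$. By Lemma~\ref{l:cover}, $\varphi$ vanishes on the monomials covering $V$. We deal with the three types of obstruction in turn.

\begin{lem}\label{l:13}
Let $|T|=3$, $S=V\setminus T$ and $c(w_0)\supseteq T$. Then $\varphi(x_{w_0}m)=0$ for every nearly squarefree monomial $m$ of degree $|S|-1$ in the vertices of $\Gamma_S$ that covers $S$.
\end{lem}

\begin{proof}
Since $\Gamma_S$ is an induced subcomplex, $K[\Gamma_S]$ is a subring of $K[\Gamma]$. Define a functional $g$ on the degree $|S|-1$ part of $I(\Gamma_S)$ by $g(f)=\varphi(x_{w_0}f)$. Let $\theta_i^S$ (for $i\in S$) and $y^S$ be the restrictions to $\Gamma_S$. After absorbing the unused indeterminates into $\Bbbk$, these are the generic forms of $\Gamma_S$. We will compare $g$ with a class in $L^1(\Gamma_S)$.

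Let $n$ be a monomial of degree $|S|-2$ in the vertices of $\Gamma_S$. We claim that
\begin{align}
g(\theta_i^Sn)&=0\quad\text{if $n$ covers $S\setminus\{i\}$},\label{eq:a}\\
g(y^Sn)&=0\quad\text{if $n$ covers $S$}.\label{eq:b}
\end{align}
In the two cases we have $\varphi(\theta_ix_{w_0}n)=0$ and $\varphi(yx_{w_0}n)=0$, respectively. The remaining terms are multiples of $x_wx_{w_0}n$, where $w$ meets $T$ and, in the first case, $i\in c(w)$. These monomials cover $V$, which proves the claim.

\smallskip\noindent\textit{Step 1: the squarefree relations.}
Let $\beta$ be an interior face of $\Gamma_S$ of size $|S|-2$, and let $\vartheta$ be a parameter of $\Gamma_S$ avoiding $\beta$. We show that $g(\vartheta x_\beta)=0$. If $x_\beta$ covers $S$, this follows from \eqref{eq:a}. Otherwise, Lemma~\ref{l:types} gives
\begin{equation}\label{eq:bad}
\beta=\{w_1\}\cup F,\qquad T_1\subseteq c(w_1),\qquad |T_1|=3,
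\end{equation}
with $F$ a facet of $\Gamma_{S\setminus T_1}$. Then $x_\beta$ covers $S\setminus\{i\}$ for each $i\in T_1$. The combinations of the $\theta_i^S$ with $i\in T_1$ that avoid $w_1$ form a two-dimensional space, and they avoid $\beta$. By (F1), they are all the parameters avoiding $\beta$. So \eqref{eq:a} applies again.

By (F3), there is a functional $g'$ on the degree $|S|-1$ part of $I(\Gamma_S)$ that vanishes on $(\theta^S)I(\Gamma_S)$ and agrees with $g$ on squarefree monomials.

\smallskip\noindent\textit{Step 2: $g'$ descends to $L(\Gamma_S)$.}
By (F2), we must check that $g'(\theta_i^Sn)=0$ when $c(n)=S\setminus\{i\}$. We may assume that the support of $n$ is a face. If $n$ is squarefree, it corresponds to a ridge of $\Gamma_{S\setminus\{i\}}$, so it covers $S\setminus\{i\}$. As $\theta_i^Sn$ is then a combination of squarefree monomials, \eqref{eq:a} gives the claim.

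Otherwise write $n=x_vn'$, where $n'$ has the same support as $n$. Choose a parameter $\vartheta$ with coefficient $1$ at $v$ that avoids the rest of the support. The functional $g'$ kills $\vartheta\theta_i^Sn'$, since $\theta_i^Sn'\in I(\Gamma_S)$. The monomials in $\vartheta n'-n$ have larger support than $n$. Each either lies in $I(\Gamma_S)$ or has carrier $S\setminus\{i\}$. The claim follows by descending induction on the size of the support.

By (F4) for $\Gamma_S$, we now have $g'=B(p,\,\cdot\,)$ for some $p\in L^1(\Gamma_S)$.

\smallskip\noindent\textit{Step 3: comparing $g$ and $g'$.}
First let $m=x_vx_\beta$ cover $S$, with $v\in\beta$. If $x_\beta$ covers $S$, choose a parameter $\vartheta$ with coefficient $1$ at $v$ that avoids $\beta\setminus\{v\}$. If not, then $\beta$ is as in \eqref{eq:bad}, and $v=w_1$ because $m$ covers $T_1$. In that case take $\vartheta=\theta_i^S/a_{iv}$ for some $i\in T_1$. Either way, $g$ and $g'$ both kill $\vartheta x_\beta$, and $\vartheta x_\beta-m$ is a combination of squarefree monomials. Hence $g=g'$ on all nearly squarefree monomials covering $S$.

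Now let $n$ be nearly squarefree of degree $|S|-2$ and cover $S$. If $v$ is not in the support of $n$, then $g(x_vn)=g'(x_vn)$ by what we just proved. If $v$ is in the support, choose a parameter $\vartheta$ with coefficient $1$ at $v$ that avoids the rest of the support. Both functionals kill $\vartheta n$, so again $g(x_vn)=g'(x_vn)$.

Therefore $B(y^Sp,n)=g(y^Sn)=0$ for all such $n$, by \eqref{eq:b}. Since $|S|\ge4$, Proposition~\ref{p:two} for $\Gamma_S$ gives first $y^Sp=0$ and then $p=0$. So $g'=0$, and the lemma follows from the first paragraph of this step.
\end{proof}

\begin{lem}\label{l:25}
Let $|T|=5$ and $S=V\setminus T$. Let $w_1,w_2$ be vertices, possibly equal, with $c(w_1)\cup c(w_2)\supseteq T$, such that each carrier contains at least two elements of $T$. Then $\varphi(x_{w_1}x_{w_2}x_F)=0$ for every facet $F$ of $\Gamma_S$.
\end{lem}

\begin{proof}
We check the hypothesis of Lemma~\ref{l:facets} for $m=x_{w_1}x_{w_2}$. Take $w$ and $\rho$ as there, and put $U=V\setminus c(\rho)$. Then $|U|$ is $5$ or $6$, and $c(w)$ contains $U\setminus T$ and an element of $T$. If $mx_w$ covers $U$, then $mx_wx_\rho$ covers $V$ and we are done. Otherwise $mx_w$ has an obstruction $T'\subseteq U$, which is met by one or two of the three factors.

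Suppose it is met by two. Then $|T'|\ge5$, so the carrier of the third factor contains at most $|U|-5$ elements of $U$. This is impossible, since each of the three carriers contains at least $|U|-4$.

So $T'$ is met by one factor, and $|T'|\ge3$. That factor is not $x_w$, because $c(m)$ contains $T$. Say it is $x_{w_1}$. The product $x_{w_2}x_w$ covers $U\setminus T$ and two elements of $T$. These $|U|-3$ elements lie outside $T'$, so $|T'|=3$ and $x_{w_2}x_w$ covers $U\setminus T'$. Thus $x_{w_2}x_wx_\rho$ is a nearly squarefree monomial in the vertices of $\Gamma_{V\setminus T'}$ that covers $V\setminus T'$. As $c(w_1)\supseteq T'$, Lemma~\ref{l:13} gives $\varphi(mx_wx_\rho)=0$.
\end{proof}

\begin{lem}\label{l:14}
Let $|T|=4$, $S=V\setminus T$ and $c(w_0)\supseteq T$. Then $\varphi(x_{w_0}x_F)=0$ for every facet $F$ of $\Gamma_S$.
\end{lem}

\begin{proof}
Take $w$ and $\rho$ as in Lemma~\ref{l:facets}, with $m=x_{w_0}$. If $c(\rho)=S\setminus\{s\}$, then $\rho$ is a facet of $\Gamma_{S\setminus\{s\}}$, and Lemma~\ref{l:25} applies to $T\cup\{s\}$ and the vertices $w_0,w$. If $c(\rho)=S$ and $|c(w)\cap T|\ge2$, then $x_{w_0}x_wx_\rho$ covers $V$. If $c(\rho)=S$ and $c(w)\cap T=\{i\}$, then $x_wx_\rho$ is squarefree and covers $S\cup\{i\}$, so Lemma~\ref{l:13} applies to $T\setminus\{i\}$. In every case $\varphi(x_{w_0}x_wx_\rho)=0$.
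\end{proof}

\begin{thm}\label{t:WL}
Let $\Gamma$ be a vertex-induced triangulation of a simplex with $d$ vertices. In characteristic $2$, the map $y\colon L^j(\Gamma)\to L^{j+1}(\Gamma)$ is injective whenever $j\le3$ and $2j<d$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:two}, we may assume $j=3$. Let $u$ and $\varphi$ be as above. By (F3) and (F4), it suffices to show that $\varphi(x_\alpha)=0$ for each interior face $\alpha$ of size $d-3$. This is known if $x_\alpha$ covers $V$. Otherwise we use Lemma~\ref{l:types}.

If there is an obstruction of type $(1,4)$, then Lemma~\ref{l:14} applies. Assume there is none. If $T$ is an obstruction of type $(2,5)$, then both vertices meeting $T$ have at least two elements of $T$ in their carriers, as otherwise $T$ would contain an obstruction of type $(1,4)$. So Lemma~\ref{l:25} applies.

Finally, let $T$ have type $(1,3)$. Then $\alpha=\{w_0\}\cup\rho$, where $\rho$ is a ridge of $\Gamma_S$ for $S=V\setminus T$. If $c(\rho)$ omitted some $s\in S$, then $T\cup\{s\}$ would have type $(1,4)$. Hence $x_\rho$ covers $S$, and Lemma~\ref{l:13} applies.
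\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simplex}]
Combine Theorem~\ref{t:WL} with (F1) and the symmetry $\ell_s=\ell_{d-s}$.
\end{proof}

\begin{remark}
The bound $j\le3$ in Theorem~\ref{t:WL} cannot be raised. Let $\Gamma$ be the join of three triangles, each subdivided at an interior point, so that $d=9$. Then $L(\Gamma)$ is $K[z_1,z_2,z_3]/(z_1^2,z_2^2,z_3^2)$ with its generator in degree $3$. In suitable bases, the map $L^4\to L^5$ given by any linear form is an alternating $3\times3$ matrix, so it is singular. This failure of the weak Lefschetz property is due to Larson and Stapledon \cite{LS25}. It does not contradict unimodality, since $\Gamma$ is regular.
\end{remark}

\section{The mixed polynomials}\label{sec:mixed}

In this section, we assemble the local results.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The polynomials $h(\lk_\Delta\sigma;t)$ have nonnegative coefficients, being Poincar\'e polynomials of simple sheaves \cite[Section~6]{Tsa22}. By \eqref{eq:mixed}, the $k$-th row is thus a nonnegative combination of the coefficient sequences of the polynomials $t^i\ell^h_\sigma(t)$ with $\dim\sigma+2i=k$. All of these are symmetric about $k/2$. So the row is unimodal as soon as $\ell^h_\sigma(t)$ is unimodal for all $\sigma$ with $\dim\sigma\le k$. This follows from Theorem~\ref{t:four} in case (1), from Corollary~\ref{c:links} in cases (2) and (4), and from Theorem~\ref{t:simplex} in case (3).
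\end{proof}

Conversely, let $\Delta$ be generated by a single cone $\sigma$. For $\tau<\sigma$, the polynomial $h(\lk_\Delta\tau;t)$ has degree less than $(\dim\sigma-\dim\tau)/2$. Hence row $\dim\sigma$ is the coefficient sequence of $\ell^h_\sigma(t)$. This gives the equivalence mentioned in the introduction.

The following was known for projective subdivisions; see \cite[Section~9]{KS16} and \cite[Section~7]{Tsa22}.

\begin{cor}\label{c:hstar}
Let $\pi\colon\Sigma\to\Delta$ be a subdivision of quasi-convex Gorenstein fans with equal degree map, with $\Sigma$ simplicial. Write the refined limit mixed $h^*$-polynomial as $\sum h^*_{p,q,r}u^pv^qw^r$. If $r\le5$ or $\pi$ is locally projective, then for every integer $m$ the sequence $(h^*_{i+m,i,r})_i$ is symmetric about $(r-m)/2$ and unimodal.
\end{cor}

\begin{proof}
By \cite[Section~7]{Tsa22}, the polynomial equals
\[
\sum_{\sigma\in\Delta}\sum_{\tau\in\Sigma_\sigma}w^{\dim\sigma}v^{\dim\tau}\,\ell^*(\tau;uv^{-1})\cdot\ell(\lk_{\Sigma_\sigma}\tau;uv)\cdot h(\lk_\Delta\sigma;uvw^2),
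\]
where the local $h^*$-polynomials $\ell^*(\tau;t)$ have nonnegative coefficients. Only the cones with $\dim\sigma\le r$ contribute to the coefficient of $w^r$. For these, $\ell(\lk_{\Sigma_\sigma}\tau;t)$ is symmetric and unimodal by Corollary~\ref{c:links}. Fixing $r$ and $p-q=m$ selects one monomial from the first factor and one from the last. The resulting sequence is centered at $p+q=r$. Summing over $\sigma$ and $\tau$ gives the result.
\end{proof}

\begin{remark}
The first inequalities left open here are $\ell_1\le\ell_2$ for non-simplicial subdivisions of a five-dimensional cone, $\ell_2\le\ell_3$ for simplicial subdivisions of a non-simplicial six-dimensional cone, and $\ell_4\le\ell_5$ for triangulations of a simplex with ten vertices.
\end{remark}

\end{document}
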